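# A short proof that the SO(3)-monopole cobordism formula implies Witten's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Leness proved that their SO(3)-monopole cobordism formula implies Witten's conjecture for four-manifolds of Seiberg–Witten simple type that are abundant or satisfy $c_1^2\ge\chi_h-3$. We give a short proof that needs neither restriction. Testing the formula on blown-up elliptic surfaces shows that the error in Witten's formula is a polynomial along certain lines $w+\ell\nu$ in the cohomology of a blow-up. This polynomial vanishes for all odd $\ell$, and therefore also for $\ell=0$. We do not solve for the coefficients of the cobordism formula, and we do not use superconformal simple type.

## 1. Introduction

### Notation

A four-manifold $X$ is *standard* if it is closed, connected, oriented and smooth, with $b_1=0$ and $b^+\ge3$ odd. Fix a homology orientation and put

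$$\chi_h=\tfrac14(\chi+\sigma),\qquad c_1^2=2\chi+3\sigma,\qquad c=\chi_h-c_1^2 .$$

We identify $H_2$ with $H^2$ by Poincaré duality and write $Q(h)=h\cdot h$. A class is *characteristic* if it is an integral lift of $w_2(X)$.

For $K\in H^2(X;\mathbb Z)$, let $SW_X(K)$ be the sum of the Seiberg–Witten invariants of the spin$^c$ structures with first Chern class $K$. It vanishes except on finitely many characteristic classes, and all sums over $K$ run over these. For $w\in H^2(X;\mathbb Z)$ put

$$\varepsilon(w,K)=\tfrac12(w^2+w\cdot K),\qquad SW^w_X(K)=(-1)^{\varepsilon(w,K)}SW_X(K).$$

The manifold has *SW-simple type* if $c_1(\mathfrak s)^2=c_1^2(X)$ for every spin$^c$ structure $\mathfrak s$ with nonzero invariant.

The Donaldson invariant $D^w_X$ is a linear function on $\mathbb A(X)=\mathrm{Sym}(H_0(X;\mathbb R)\oplus H_2(X;\mathbb R))$. Let $x$ be the point class and $h\in H_2(X;\mathbb R)$. Then $D^w_X(h^dx^m)=0$ unless

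$$d+2m\equiv-w^2-3\chi_h\pmod 4. \tag{1}$$

The manifold has *KM-simple type* if $D^w_X(x^2z)=4D^w_X(z)$ for all $w$ and $z$. Its Donaldson series is $\mathbf D^w_X(h)=D^w_X\big((1+\tfrac x2)e^h\big)$.

**Witten's conjecture** [W]. *A standard four-manifold $X$ of SW-simple type has KM-simple type, and for all $w$ and $h$,*

$$\mathbf D^w_X(h)=2^{2-c}\,e^{Q(h)/2}\sum_K SW^w_X(K)\,e^{K\cdot h}. \tag{2}$$

The conjecture also asserts that the Kronheimer–Mrowka and Seiberg–Witten basic classes coincide. As in [FL15, Lemma 2.3], this follows from (2) by the linear independence of exponentials, since the Kronheimer–Mrowka basic classes are by definition the exponents occurring in $e^{-Q/2}\mathbf D^w_X$. Classes that differ by torsion give the same exponential and are counted together in this comparison.

### The cobordism formula

Our hypothesis is the following statement, taken from [FL15, Theorem 3.2].

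**(CF)** *There are functions $a_{i,j,k}:\mathbb Z^4\times\mathbb N\to\mathbb R$ with the following property. Let $X$ be any standard four-manifold of SW-simple type. Let $w,\Lambda\in H^2(X;\mathbb Z)$ and $d,m\ge0$. Suppose that $w-\Lambda$ is characteristic, that (1) holds, and that $\Lambda^2+c+4\chi_h>d+2m$. Then for all $h$,*

$$
\begin{aligned}
D^w_X(h^dx^m)=\sum_K&(-1)^{\frac12(w^2-\sigma)+\frac12(w^2+(w-\Lambda)\cdot K)}\,SW_X(K)\\
&\times\sum_{i+j+2k=d}a_{i,j,k}(\chi_h,c_1^2,K\cdot\Lambda,\Lambda^2,m)\,(K\cdot h)^i(\Lambda\cdot h)^jQ(h)^k .
\end{aligned}
$$

Feehan and Leness derive (CF) in [FL18] from a hypothesis on local gluing maps for SO(3) monopoles. As in [FL15], our subject is the passage from (CF) to Witten's conjecture, and we do not address the gluing hypothesis. We assume no regularity of the functions $a_{i,j,k}$.

**Theorem.** *(CF) implies Witten's conjecture for every standard four-manifold of SW-simple type.*

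### Previous results

Kronheimer and Mrowka [KM04, Corollary 7] deduced a form of the conjecture from the cobordism formula for a restricted class of manifolds, by comparison with hypersurfaces in $\mathbb{CP}^3$.

The main theorem of Feehan and Leness [FL15, Theorem 1.2] is the Theorem above under an extra assumption: either $c_1^2\ge\chi_h-3$, or $X$ is *abundant*, meaning that the orthogonal complement of the basic classes contains a hyperbolic summand. Their proof determines many of the unknown coefficients using blow-ups of the Fintushel–Park–Stern manifolds [FPS]. In the abundant case it disposes of the remaining coefficients with the vanishing theorem of [FKLM].

They removed the extra assumption in two further papers. In [FL19a], which builds on the coefficient computation of [FL15], they show that (CF) implies the conjecture for manifolds of *superconformal simple type*. This is a vanishing condition on the low-order terms of the Seiberg–Witten series. In [FL19b] they deduce that condition from the gluing hypothesis, using a second cobordism formula and a computation on the links of the reducible monopoles.

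Göttsche, Nakajima and Yoshioka [GNY] proved the conjecture for complex projective surfaces, using Mochizuki's formula and instanton counting.

### What is new

The Theorem contains [FL15, Theorem 1.2]. It also gives the form of Witten's conjecture obtained in [FL19a, FL19b], but from (CF) alone.

The proof has no case distinction. It does not use the Fintushel–Park–Stern manifolds, the determination of coefficients, the theorem of [FKLM], or superconformal simple type. Its only gauge-theoretic inputs besides (CF) are the three classical facts in §2, on conjugation, blow-ups and elliptic surfaces. The proof in [FL15] relies on that material as well.

Several ideas have precedents. Testing a universal formula on known manifolds is the method of [KM04] and [FL15]. Blow-ups are used to produce difference operators, and hence polynomials in $K\cdot\Lambda$, in [FL15, §4] and [FL19a]. The fact that $D^w_X$ depends up to sign only on $w$ mod 2 is exploited in [GNY].

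The new step is in §5. We move $w$ and $\Lambda$ together along an isotropic line on which $w$ mod 2 alternates, so that every second point has a trivially vanishing invariant.

## 2. Three classical facts

**(A) Conjugation** [M, Corollary 6.8.4]. We have $SW_X(-K)=(-1)^{\chi_h}SW_X(K)$. Since $w\cdot K\equiv w^2 \pmod 2$, this gives

$$SW^w_X(-K)=(-1)^{\chi_h+w^2}SW^w_X(K). \tag{3}$$

**(B) Blow-ups.** Let $X$ be standard of SW-simple type, and let $\hat X=X\#\overline{\mathbb{CP}}{}^2$ have exceptional class $E$. Then $\chi_h(\hat X)=\chi_h(X)$ and $c(\hat X)=c(X)+1$.

The manifold $\hat X$ has SW-simple type. Moreover $SW_{\hat X}(K\pm E)=SW_X(K)$ for $K\in H^2(X;\mathbb Z)$, and $SW_{\hat X}$ vanishes on all other classes [FS95], [Fr, Theorem 14.1.1].

For $w\in H^2(X;\mathbb Z)$ and $z\in\mathbb A(X)$,

$$D^w_{\hat X}(z)=D^w_X(z),\qquad D^{w+\ell E}_{\hat X}(z)=0\quad\text{for odd }\ell .$$

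These are the lowest cases of the blow-up formula and do not require KM-simple type; see [FM, Theorem III.8.4] and [FS96, Lemma 2.3]. The second identity is a symmetry. The reflection $E\mapsto-E$ is induced by a diffeomorphism, and $D^{w+2a}=(-1)^{a^2}D^w$. Hence $D_{\hat X}^{w+\ell E}(z)=D_{\hat X}^{w-\ell E}(z)=-D_{\hat X}^{w+\ell E}(z)$ for odd $\ell$.

**(C) Elliptic surfaces.** For $n\ge2$, let $E(n)$ be the simply connected elliptic surface without multiple fibres that has $\chi_h=n$ and $c_1^2=0$. Its fibre $F$ and a section $S$ satisfy $F^2=0$, $F\cdot S=1$ and $S^2=-n$. The class $(n-2)F$ is characteristic. The orthogonal complement of $F$ and $S$ is $n(-E_8)\oplus(2n-2)H$, where $H$ is the hyperbolic plane [GS, §3.1].

The surface $E(n)$ has both simple types. For a suitable homology orientation,

$$\sum_K SW_{E(n)}(K)\,e^K=(e^F-e^{-F})^{n-2},\qquad \mathbf D^0_{E(n)}(h)=e^{Q(h)/2}\sinh^{n-2}(F\cdot h).$$

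Witten's conjecture holds for $E(n)$ and all its blow-ups [FS97, §§1, 8]. Indeed, it follows from these two formulas, the blow-up formulas of [FS95] and [FS96, §5], and the dependence on $w$ given by [KM95, Theorem 1.7].

## 3. The error term

Define

$$P_d(u,q)=\sum_{i+2k=d}\frac{d!}{2^k\,i!\,k!}\,u^iq^k,\qquad\text{so that}\qquad e^{u+q/2}=\sum_{d\ge0}\frac{P_d(u,q)}{d!}.$$

For $X$ standard of SW-simple type, define the *error*

$$R^w_X(h;d,m)=D^w_X(h^dx^m)-2^{2-c+m}\sum_K SW^w_X(K)\,P_d\big(K\cdot h,Q(h)\big).$$

**Lemma 1.**

(a) *Witten's conjecture holds for $X$ if and only if $R^w_X(h;d,m)=0$ for all $h$ and all $w,d,m$ satisfying (1).*

(b) *For $w\in H^2(X;\mathbb Z)$ and $h\in H_2(X;\mathbb R)$,*

$$R^w_{\hat X}(h;d,m)=R^w_X(h;d,m),\qquad R^{w+\ell E}_{\hat X}(h;d,m)=0\quad\text{for odd }\ell .$$

*Proof.* (a) Fix $w$ and $d$. If $d\not\equiv w^2+\chi_h\pmod 2$, then no $m$ satisfies (1). The degree-$d$ parts of both sides of (2) vanish, the right side by (3).

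Otherwise, (1) holds exactly for $m=m_0,m_0+2,\dots$, where $m_0\in\{0,1\}$. The degree-$d$ part of (2) then says that $R^w_X(h;d,m_0)=0$. Given this, the relations $D^w_X(h^dx^{m+2})=4D^w_X(h^dx^m)$ say that the error also vanishes for $m=m_0+2,m_0+4,\dots$. Taken over all $w$ and $d$, these relations are equivalent to KM-simple type, because the elements $h^dx^m$ span $\mathbb A(X)$.

(b) By (B), the Donaldson term has both properties. In the Seiberg–Witten term, the classes $K+E$ and $K-E$ have the same invariant and the same pairing with $h$. Their signs are given by

$$\varepsilon(w+\ell E,K\pm E)=\varepsilon(w,K)-\tfrac12(\ell^2\pm\ell).$$

For odd $\ell$ the two contributions cancel. For $\ell=0$ they add, and the factor 2 is absorbed by $c(\hat X)=c(X)+1$. ∎

We now rewrite (CF) as a formula for the error. Let $\kappa$ be characteristic and let $w=\kappa+\Lambda$. Then $\kappa\cdot\Lambda\equiv\Lambda^2\pmod2$ and $\kappa^2\equiv\sigma\pmod 8$. Since $\sigma=c_1^2-8\chi_h$, we get $w^2\equiv c_1^2-\Lambda^2\pmod 4$, that is,

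$$-w^2-3\chi_h\equiv\Lambda^2+c\pmod4. \tag{4}$$

Call a tuple of integers $(n,c,s,d,m)$ *admissible* if $n\ge2$, $d,m\ge0$, and $s+c+4n-d-2m$ is a positive multiple of 4. By (4), the hypotheses of (CF) hold for $w=\kappa+\Lambda$ exactly when $(\chi_h,c,\Lambda^2,d,m)$ is admissible.

**Lemma 2.** *Assume (CF) and fix an admissible tuple $(n,c,s,d,m)$. There is a function $G(t;u,v,q)$ on $(s+2\mathbb Z)\times\mathbb R^3$, polynomial of degree at most $d$ in $(u,v,q)$ for each $t$, such that*

$$G(-t;-u,v,q)=(-1)^c\,G(t;u,v,q) \tag{5}$$

*and*

$$R^{\kappa+\Lambda}_X(h;d,m)=\sum_K SW^\kappa_X(K)\;G\big(K\cdot\Lambda;\,K\cdot h,\,\Lambda\cdot h,\,Q(h)\big). \tag{6}$$

*Here $X$ is any standard four-manifold of SW-simple type with $\chi_h(X)=n$ and $c(X)=c$, $\kappa$ is any characteristic class, $\Lambda$ is any integral class with $\Lambda^2=s$, and $h$ is arbitrary.*

*Proof.* Put $w=\kappa+\Lambda$ and $t=K\cdot\Lambda$. Then $t\equiv s\pmod 2$, since $K$ is characteristic. Modulo 2, the exponents of the signs in (CF) and in $SW^w_X(K)$ are

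$$\tfrac12(w^2-\sigma)+\tfrac12(w^2+\kappa\cdot K)=\varepsilon(\kappa,K)+(w^2-\kappa^2)+\tfrac12(\kappa^2-\sigma)\equiv\varepsilon(\kappa,K)+s,$$

$$\varepsilon(w,K)=\varepsilon(\kappa,K)+\kappa\cdot\Lambda+\tfrac12(s+t)\equiv\varepsilon(\kappa,K)+\tfrac12(t-s).$$

So (6) holds with $G$ replaced by

$$G_0(t;u,v,q)=(-1)^s\sum_{i+j+2k=d}a_{i,j,k}(n,n-c,t,s,m)\,u^iv^jq^k-(-1)^{(t-s)/2}\,2^{2-c+m}P_d(u,q).$$

Since $\kappa^2\equiv n-c\pmod 2$, equation (3) gives $SW^\kappa_X(-K)=(-1)^cSW^\kappa_X(K)$. Substituting $-K$ for $K$ shows that (6) also holds for the function $(-1)^cG_0(-t;-u,v,q)$. Let $G$ be the average of these two functions. ∎

## 4. The function $G$ is a polynomial

**Lemma 3.** *If $c>n$, the function $G$ of Lemma 2 is the restriction of a polynomial in $(t,u,v,q)$.*

*Proof.* Put $r=c-n\ge1$ and $M=(n-2)+(r-1)=c-3$. Let $\nabla$ be the difference operator in $t$ given by

$$(\nabla\phi)(t)=\phi(t+1)-\phi(t-1).$$

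The function $\nabla^MG$ is defined for $t\equiv s+M\pmod2$. We show that it vanishes. Fix such an integer $t$ and real numbers $u,v,q$.

Let $T=E(n)\#r\,\overline{\mathbb{CP}}{}^2$, with exceptional classes $E_1,\dots,E_r$. Then $\chi_h(T)=n$ and $c(T)=c$. The class $\kappa=(n-2)F-E_1-\dots-E_r$ is characteristic. For $K=jF\pm E_1\pm\dots\pm E_r$, the integer $-\varepsilon(\kappa,K)$ is the number of $E_i$ that carry a minus sign. So (B) and (C) give

$$\sum_K SW^\kappa_T(K)\,e^K=(e^F-e^{-F})^{n-2}\prod_{i=1}^r\big(e^{E_i}-e^{-E_i}\big). \tag{7}$$

By (C), $H^2(E(n);\mathbb Z)$ contains two hyperbolic planes orthogonal to each other and to $F$ and $S$. Take bases $f,f'$ and $g,g'$ of them, consisting of classes of square zero with $f\cdot f'=g\cdot g'=1$. Set

$$\Lambda=S-(E_1+\dots+E_{r-1})-tE_r+f+\tfrac12(s+c-1+t^2)\,f',$$

$$h=-uE_r+(v+tu)\,f'+g+\tfrac12(q+u^2)\,g'.$$

The class $\Lambda$ is integral because $t\equiv s+c-3\pmod2$. Direct computation gives

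$$\Lambda^2=s,\qquad \Lambda\cdot h=v,\qquad Q(h)=q,$$

$$(A\cdot\Lambda,\;A\cdot h)=\begin{cases}(1,0)&\text{for }A=F,E_1,\dots,E_{r-1},\\ (t,u)&\text{for }A=E_r.\end{cases}$$

Apply (6) to $T$, $\kappa$, $\Lambda$ and $h$. The left side is zero by (C) and Lemma 1(a). Evaluate the right side using (7). Each of the $M$ factors involving $F,E_1,\dots,E_{r-1}$ acts on $G$ as $\nabla$. The last factor takes the difference of the values at $(t,u)$ and $(-t,-u)$. Thus

$$0=(\nabla^MG)(t;u,v,q)-(\nabla^MG)(-t;-u,v,q). \tag{8}$$

Each application of $\nabla$ reverses parity under $(t,u)\mapsto(-t,-u)$. By (5), $\nabla^MG$ therefore has parity $(-1)^{c+M}=-1$. So (8) says that $2(\nabla^MG)(t;u,v,q)=0$.

Regard $G$ as a polynomial in $(u,v,q)$. Each of its finitely many coefficients is a function on the arithmetic progression $s+2\mathbb Z$ whose $M$-th difference vanishes. Such a function is a polynomial in $t$. ∎

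## 5. Proof of the Theorem

Let $X$ be standard of SW-simple type, let $w,d,m$ satisfy (1), and let $h\in H_2(X;\mathbb R)$. By Lemma 1(a), it suffices to show that $R^w_X(h;d,m)=0$.

Choose $\Lambda_0\in H^2(X;\mathbb Z)$ with $w-\Lambda_0$ characteristic. After adding a large even multiple of a class of positive square, we may assume that

$$\Lambda_0^2+c(X)+4\chi_h(X)>d+2m.$$

By (1) and (4), the tuple $(\chi_h(X),c(X),\Lambda_0^2,d,m)$ is admissible.

Since $b^+\ge2$, there is an integral class $\alpha$ with $\alpha\cdot\Lambda_0=0$ and $N:=\alpha^2>0$. Replacing $\alpha$ by a multiple, we may assume that $N$ is even and $N>c_1^2(X)$. Let $Y=X\#N\,\overline{\mathbb{CP}}{}^2$, with exceptional classes $E_1,\dots,E_N$, and put

$$\Lambda=\Lambda_0+\sum_{i=1}^N(-1)^iE_i,\qquad \nu=\alpha+\sum_{i=1}^NE_i,\qquad \kappa=w-\Lambda .$$

The class $\kappa$ is characteristic on $Y$. Also $\nu^2=0$ and $\nu\cdot\Lambda=0$, so

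$$(\Lambda+\ell\nu)^2=\Lambda^2\qquad\text{for all }\ell\in\mathbb Z .$$

We have $\chi_h(Y)=\chi_h(X)$ and $\Lambda^2+c(Y)=\Lambda_0^2+c(X)$. Hence $(\chi_h(Y),c(Y),\Lambda^2,d,m)$ is admissible. Let $G$ be the function that Lemma 2 attaches to this tuple. Since $c(Y)-\chi_h(Y)=N-c_1^2(X)>0$, Lemma 3 shows that $G$ is a polynomial.

Apply (6) on $Y$ with the fixed class $\kappa$ and the classes $\Lambda+\ell\nu$. For every $\ell\in\mathbb Z$ we obtain

$$R^{w+\ell\nu}_Y(h;d,m)=\sum_K SW^\kappa_Y(K)\;G\big(K\cdot\Lambda+\ell\,K\cdot\nu;\;K\cdot h,\;\Lambda\cdot h+\ell\,\nu\cdot h,\;Q(h)\big).$$

The right side is a polynomial $p(\ell)$.

The coefficient of $E_N$ in $w+\ell\nu$ is $\ell$, and $h$ comes from $X$. So Lemma 1(b), applied to the last blow-up, gives $p(\ell)=0$ for every odd $\ell$. A polynomial with infinitely many zeros vanishes identically. Applying Lemma 1(b) to all $N$ blow-ups, we conclude that

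$$R^w_X(h;d,m)=R^w_Y(h;d,m)=p(0)=0 .\qquad\blacksquare$$
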